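\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
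\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\hdep}{Hdep}
\DeclareMathOperator{\ddep}{Ddep}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Hilbert series of bigraded modules of given depth]{Which series are Hilbert series of bigraded modules of given depth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard bigraded polynomial ring. We prove that the Hilbert series of a finitely generated bigraded $R$-module of depth $d$ has a Hilbert decomposition of depth at least $d/2$. Thus the numerical form of Stanley's conjecture holds for bigraded modules up to a factor of two, in any number of variables. A loss proportional to $d$ is unavoidable: we construct modules of depth at least $d$ all of whose Hilbert decompositions have depth less than $0.85d+2$.

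We also determine exactly when there is no loss. In the first remaining case, depth two on $\PP^1\times\PP^1$, we describe the cone of Hilbert series of Cohen--Macaulay modules with linear resolution by explicit inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $R=\kk[X_1,\dots,X_m,Y_1,\dots,Y_n]$, with $\deg X_i=(1,0)$ and $\deg Y_j=(0,1)$. A finitely generated bigraded $R$-module $M$ has the \emph{Hilbert series}
\[ H_M=\sum_{a,b\in\ZZ}(\dim_\kk M_{a,b})\,s^at^b . \]
Katth\"an, Moyano-Fern\'andez and Uliczka \cite{KMU} characterized the series of this form, and also those that come from modules of positive depth. For larger depth they found necessary conditions and left the classification open.

\begin{question}\label{Q}
Which series are Hilbert series of finitely generated bigraded $R$-modules of depth at least $d$?
\end{question}

There is an evident sufficient condition. A \emph{Hilbert decomposition} of a series $H$ is an expression of $H$ as a finite sum of terms
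\begin{equation}\label{eq:term}
\frac{s^at^b}{(1-s)^i(1-t)^j},\qquad a,b\in\ZZ,\quad 0\le i\le m,\quad 0\le j\le n,
\end{equation}
and its \emph{depth} is the least value of $i+j$ that occurs. The \emph{decomposition depth} $\ddep(H)$ is the largest depth of a Hilbert decomposition of $H$. The \emph{Hilbert depth} $\hdep(H)$ is the largest depth of a module with Hilbert series $H$. Each term \eqref{eq:term} is the Hilbert series of a shifted polynomial ring, so $\ddep(H)\le\hdep(H)$.

Stanley's conjecture \cite{S} predicts decompositions of the modules themselves. Its numerical form, raised by Bruns, Krattenthaler and Uliczka \cite[Section 2]{BKU}, is the inequality
\begin{equation}\label{eq:stanley}
\ddep(H_M)\ge\dep M ,
\end{equation}
which says that the sufficient condition is also necessary. It holds for the standard $\ZZ$-grading \cite{BG,U}, because one can divide by a regular sequence of linear forms. That argument breaks down for two gradings: a bigraded module of arbitrarily large depth need not have any homogeneous regular element of nonzero degree. Our first main result is that \eqref{eq:stanley} nevertheless holds up to a factor of two. For $0\le d\le m+n$ put
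\[ \kappa=\kappa(m,n,d):=\min\{m,\ n,\ d,\ m+n-d\}. \]

\begin{theorem}\label{thm:half}
If $M$ is a finitely generated bigraded $R$-module of depth at least $d$, then
\[ \ddep(H_M)\ \ge\ d-\lfloor\kappa/2\rfloor\ \ge\ \lceil d/2\rceil . \]
In particular, every Hilbert series $H$ satisfies
\[ \ddep(H)\le\hdep(H)\le2\ddep(H). \]
\end{theorem}

So Question \ref{Q} has a combinatorial answer, independent of the field, up to a factor of two in the depth. One might hope to replace the factor by an additive constant. Our second main result rules this out.

\begin{theorem}\label{thm:loss}
Let $d\ge3$ and $m,n\ge d$. There is a finitely generated bigraded $R$-module $M$ of depth at least $d$ such that, for every integer $\nu\ge1$,
\[ \ddep(\nu H_M)<\bigl(2-\tfrac{2}{\sqrt3}\bigr)d+2<0.85\,d+2 . \]
\end{theorem}

For $\kappa\le1$, Theorem \ref{thm:half} answers Question \ref{Q} completely. The first case beyond this range is $m=n=d=2$. Our third main result, Theorem \ref{thm:linear}, determines in this case the cone spanned by the Hilbert series of Cohen--Macaulay modules with linear resolution; equivalently, it determines the cone of their bigraded Betti tables. It follows that Hilbert decompositions answer Question \ref{Q} \emph{if and only if} $\kappa\le1$, and that Theorem \ref{thm:half} is sharp for $\kappa\le3$; see Corollary \ref{cor:exact}. We also show that for $m=n=d=2$ no system of homogeneous inequalities answers Question \ref{Q} (Example \ref{ex:multiple}), and that the necessary conditions of \cite{KMU} are not sufficient even up to multiples (Example \ref{ex:ingleton}).

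We do not determine the optimal constant, which lies between $1/2$ and $2-2/\sqrt3$. Our results concern Hilbert series, not decompositions of the modules themselves, and we do not treat three or more gradings.

\medskip
\paragraph{\bf Related work}
The cases $d\le1$ of Theorem \ref{thm:half} are \cite[Theorem 3.1, Proposition 4.3]{KMU}, which go back to \cite{MU}. We are not aware of an earlier lower bound for $\ddep(H_M)$ that depends only on the depth and tends to infinity with it. For the fine grading, \eqref{eq:stanley} fails by the counterexample of Duval, Goeckner, Klivans and Martin \cite{DGKM}, combined with \cite[Proposition 2.8]{BKU}. This does not decide the bigraded case, since coarsening a grading creates new decompositions.

The Mayer--Vietoris sequence for the two sets of variables is a familiar tool for bigraded modules; see for example \cite{JV,R}. We combine it with truncated Euler characteristics, which go back to Serre and also underlie the functionals of Eisenbud and Schreyer \cite{ES}. Cones of bigraded Betti tables were studied by Boij and Fl{\o}ystad \cite{BF} for two variables, and Eisenbud and Erman \cite[Section 11]{EE} obtained necessary conditions over Cox rings, including that of $\PP^1\times\PP^1$.

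\section{Notation and preliminaries}

All modules and homomorphisms are bigraded. We put $\fx=(X_1,\dots,X_m)$, $\fy=(Y_1,\dots,Y_n)$ and $\mm=\fx+\fy$. The $b$-th \emph{row} of a module $M$ is the $\kk[X]$-module $\bigoplus_aM_{a,b}$. The \emph{total degree} of $(a,b)$ is $a+b$. Extending $\kk$ changes neither the Hilbert series nor the depth of a module.

We use the following known cases of Theorem \ref{thm:half}.

\begin{proposition}[{\cite[Theorem 3.1, Proposition 4.3]{KMU}}]\label{prop:known}
The Hilbert series of a finitely generated module $M$ has a Hilbert decomposition. If $\dep M\ge1$, then it has one of depth at least $1$.
\end{proposition}

Complexes are indexed cohomologically, so a Koszul complex on $r$ elements lives in degrees $-r,\dots,0$. For a bounded complex $C$ and an ideal $\fa\subseteq\mm$ we write $H^q_\fa(C)=H^q(\mathrm R\Gamma_\fa C)$. There is a Mayer--Vietoris sequence
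\begin{equation}\label{eq:MV}
H^q_\mm(C)\to H^q_\fx(C)\oplus H^q_\fy(C)\to H^q_{\fx\fy}(C)\to H^{q+1}_\mm(C).
\end{equation}
Moreover, $\mathrm R\Gamma_\mm=\mathrm R\Gamma_\mm\mathrm R\Gamma_\fa$. Hence, if $H^q_\fa(C)=0$ for all $q<r$, then
\begin{equation}\label{eq:lowest}
H^q_\mm(C)=0\ \text{ for } q<r,\qquad H^r_\mm(C)=H^0_\mm\bigl(H^r_\fa(C)\bigr).
\end{equation}

Both of our constructions of modules use the next lemma. The modules $F$, $G$ and $N$ in it need not be finitely generated.

\begin{lemma}\label{lem:glue}
Let $\varphi\colon F\to N$ and $\psi\colon G\to N$ be homomorphisms, where $F_{a,b}=0$ for $b\ll0$ and $G_{a,b}=0$ for $a\ll0$. Let $M$ be the kernel of $\varphi-\psi\colon F\oplus G\to N$.
\begin{enumerate}
\item If $\ker\varphi$, $\ker\psi$ and all the submodules $\bigoplus_{a\ge a_0,\,b\ge b_0}N_{a,b}$ are finitely generated, then so is $M$.
\item Suppose that $H^q_\fx(F)$, $H^q_\fy(G)$ and $H^q_\fx(N)$ vanish for $q<d$. If $d=2$, or if $\varphi-\psi$ is surjective, then $H^q_\mm(M)=0$ for $q<d$.
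\end{enumerate}
\end{lemma}
\begin{proof}
The module $M$ is an extension of $\varphi(F)\cap\psi(G)$ by $\ker\varphi\oplus\ker\psi$, and the intersection lies in one of the displayed submodules of $N$. This gives (1). By \eqref{eq:lowest}, the functors $H^q_\mm$ with $q<d$ vanish on $F$, $G$ and $N$. In either case of (2), those with $q<d-1$ vanish on the image of $\varphi-\psi$. The long exact sequence now gives (2).
\end{proof}

\section{Hilbert decompositions of half the depth}

In this section we prove Theorem \ref{thm:half}. The main step is the following formula.

\begin{theorem}\label{thm:formula}
Let $\kk$ be infinite, let $k\ge1$, and let $M$ be a finitely generated module with $\dep M\ge2k+1$. Then there are finitely generated modules $W$, $P_0,\dots,P_k$ and $Q_0,\dots,Q_k$ with $H^0_\mm(P_0)=H^0_\mm(Q_0)=0$ such that
\begin{equation}\label{eq:formula}
H_M=\frac{H_W}{(1-s)^k(1-t)^k}+\sum_{i=0}^k\frac{H_{P_i}}{(1-s)^i(1-t)^k}+\sum_{j=0}^k\frac{H_{Q_j}}{(1-s)^k(1-t)^j}.
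\end{equation}
\end{theorem}

The idea is to take $k$ general linear forms of each degree. They need not form a regular sequence, but they fail to do so only along $V(\fx)\cup V(\fy)$. These two linear spaces meet only at the origin, and the depth hypothesis lets us separate their contributions.

We keep the hypotheses of Theorem \ref{thm:formula} until the end of its proof. Choose $x_1,\dots,x_k\in R_{1,0}$ successively, so that $x_i$ avoids every associated prime of $M/(x_1,\dots,x_{i-1})M$ not containing $\fx$. Then choose $y_1,\dots,y_k\in R_{0,1}$ successively, so that $y_j$ avoids every associated prime not containing $\fy$ of each of the modules
\[ M/(x_1,\dots,x_i,y_1,\dots,y_{j-1})M,\qquad 0\le i\le k . \]
This is possible because $\kk$ is infinite. The forms need not be linearly independent. For $0\le i,j\le k$ let $K_{i,j}$ be the Koszul complex of $x_1,\dots,x_i,y_1,\dots,y_j$ on $M$.

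\begin{lemma}\label{lem:split}
For $0\le i,j\le k$ we have $H^q_\mm(K_{i,j})=0$ for $q\le0$. The natural map
\[ H^q_\fx(K_{i,j})\oplus H^q_\fy(K_{i,j})\longrightarrow H^q(K_{i,j}) \]
is bijective for $q<0$ and injective for $q=0$. In particular, its source is finitely generated for $q\le0$.
\end{lemma}
\begin{proof}
Put $K=K_{i,j}$. It is obtained from $M$ by taking $i+j\le2k$ mapping cones, and $H^q_\mm(M)=0$ for $q\le2k$. This gives the first assertion. By \eqref{eq:MV}, the map $H^q_\fx(K)\oplus H^q_\fy(K)\to H^q_{\fx\fy}(K)$ is then bijective for $q<0$ and injective for $q=0$.

After localization at a prime not containing $\fx\fy$, each of the chosen forms acts injectively on the quotient of $M$ by the preceding ones. Hence the cohomology of the truncation $\tau_{<0}K$ is $\fx\fy$-torsion, and $\mathrm R\Gamma_{\fx\fy}$ leaves this complex unchanged. Apply $\mathrm R\Gamma_{\fx\fy}$ to the triangle $\tau_{<0}K\to K\to H^0(K)$. We find that $H^q_{\fx\fy}(K)=H^q(K)$ for $q<0$, and that $H^0_{\fx\fy}(K)$ is the $\fx\fy$-torsion submodule of $H^0(K)$.
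\end{proof}

\begin{lemma}\label{lem:start}
We have $H^q_\fx(K_{0,k})=0$ for $q<0$, and the module $P_0:=H^0_\fx(K_{0,k})$ satisfies $H^0_\mm(P_0)=0$.
\end{lemma}
\begin{proof}
By the choice of the $y_j$, the module $H^q(K_{0,k})$ is $\fy$-torsion for $q<0$. By Lemma \ref{lem:split} it contains $H^q_\fx(K_{0,k})$, which is therefore $\mm$-torsion. If $q<0$ were the least index with $H^q_\fx(K_{0,k})\ne0$, then \eqref{eq:lowest} would give $H^q_\mm(K_{0,k})\ne0$, contradicting Lemma \ref{lem:split}. Now \eqref{eq:lowest} with $r=0$ gives $H^0_\mm(P_0)=H^0_\mm(K_{0,k})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:split} we may form the truncated Euler characteristics
\[ \chi_i:=\sum_{q\le0}(-1)^qH_{H^q_\fx(K_{i,k})},\qquad \chi'_j:=\sum_{q\le0}(-1)^qH_{H^q_\fy(K_{k,j})} . \]
Let $W$ be the cokernel of $H^0_\fx(K_{k,k})\oplus H^0_\fy(K_{k,k})\to H^0(K_{k,k})$. Computing the Euler characteristic of $K_{k,k}$ by means of Lemma \ref{lem:split}, we obtain
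\begin{equation}\label{eq:three}
(1-s)^k(1-t)^kH_M=H_W+\chi_k+\chi'_k .
\end{equation}

For $1\le i\le k$, the complex $K_{i,k}$ is the cone of multiplication by $x_i$ on $K_{i-1,k}$. Let $P_i$ be the cokernel of $H^0_\fx(K_{i-1,k})\to H^0_\fx(K_{i,k})$. Cutting off the long exact sequence gives an exact sequence of finitely generated modules
\begin{multline*}
\cdots\to H^{-1}_\fx(K_{i,k})\to H^0_\fx(K_{i-1,k})(-1,0)\xrightarrow{\ x_i\ }H^0_\fx(K_{i-1,k})\\
\to H^0_\fx(K_{i,k})\to P_i\to0 .
\end{multline*}
Thus $\chi_i=(1-s)\chi_{i-1}+H_{P_i}$. Since $\chi_0=H_{P_0}$ by Lemma \ref{lem:start}, it follows that
\[ \chi_k=\sum_{i=0}^k(1-s)^{k-i}H_{P_i}. \]

The modules $H^q(K_{k,0})$ with $q<0$ are $\fx$-torsion, so Lemma \ref{lem:start} also holds with the two sets of variables exchanged. The same argument then gives $\chi'_k=\sum_{j=0}^k(1-t)^{k-j}H_{Q_j}$ with $H^0_\mm(Q_0)=0$. Substituting in \eqref{eq:three} yields \eqref{eq:formula}.
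\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
We may assume that $\kk$ is infinite. We first show that $\ddep(H_M)\ge\lceil d/2\rceil$. For $d\le2$ this is Proposition \ref{prop:known}. Otherwise put $k=\lceil d/2\rceil-1$, so that $k\ge1$ and $d\ge2k+1$. Apply Proposition \ref{prop:known} to every numerator in \eqref{eq:formula}, using decompositions of positive depth for $P_0$ and $Q_0$. This writes $H_M$ as a finite sum of terms $s^at^b(1-s)^{-i}(1-t)^{-j}$ with $i+j\ge k+1$. Each term is coefficientwise at most $H_M$, and the rows of $M$ are finitely generated over $\kk[X]$. Hence $i\le m$, and likewise $j\le n$. So we have a Hilbert decomposition of depth at least $\lceil d/2\rceil$.

We prove the sharper bound by induction on $m+n$. If $d\le m$ and $d\le n$, then $\kappa=d$ and we are done. Otherwise we may assume that $d>n$. Every associated prime of $M$ has dimension at least $d$, so none contains $\fx$. A general $x\in R_{1,0}$ is therefore $M$-regular. The module $M/xM$ over $R/(x)$ has depth at least $d-1$ and Hilbert series $(1-s)H_M$. Since
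\[ \kappa(m-1,n,d-1)=\min\{n,\,m+n-d\}=\kappa(m,n,d), \]
the claim follows from the induction hypothesis.
\end{proof}

\section{A proportional loss is unavoidable}

We now prove Theorem \ref{thm:loss}. The obstruction to decompositions is a single linear inequality.

\begin{lemma}\label{lem:ineq}
Let $H=\sum h_{a,b}s^at^b$, where $h_{a,b}=0$ unless $a,b\ge0$ and $a+b\ge2$. If $\ddep(H)\ge l$, then
\[ \Lambda_l(H):=2h_{2,2}+h_{3,1}+h_{1,3}-l\,(h_{2,1}+h_{1,2})+\binom l2h_{1,1}\ \ge\ 0 . \]
\end{lemma}
\begin{proof}
A term \eqref{eq:term} with $i+j>l$ is an infinite sum of terms with $i+j=l$. So it suffices to treat one term with $i+j=l$, $a,b\ge0$ and $a+b\ge2$. Only five positions $(a,b)$ can contribute to $h_{2,1}+h_{1,2}$. Up to symmetry they are the following, with the indicated values of $\Lambda_l$:
\begin{align*}
(2,1)&:\quad 2j+i-l=j,\\
(2,0)&:\quad 2\tbinom{j+1}2+ij-lj=j,\\
(1,1)&:\quad 2ij+\tbinom{i+1}2+\tbinom{j+1}2-l^2+\tbinom l2=ij.\qedhere
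\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Letting surplus variables act as zero, we may assume that $m=n=d$. Let $Z=\kk[z_1,\dots,z_d]$ have the standard grading. Define $N$ by $N_{a,b}=Z_{a+b-1}$ for all $a,b\in\ZZ$, where both $X_i$ and $Y_i$ act as $z_i$. The rows of $N$ are free $\kk[X]$-modules of rank one.

We define a module $F$ and a map $\varphi\colon F\to N$ row by row.
\begin{itemize}
\item The rows of $F$ with $b<0$ are zero.
\item The rows with $b=0$ or $b\ge2$ are those of $N$, and $\varphi$ is the identity there.
\item Row $1$ is the free module $\kk[X]\otimes Z_1$, generated in degree $(1,1)$. There $\varphi$ is the $\kk[X]$-linear extension of the identity $Z_1\to N_{1,1}$.
\end{itemize}
Let $Y_i$ send an element $f(z)$ of row $0$ to $f(X)\otimes z_i$, and an element $v$ of a row $b\ge1$ to $Y_i\varphi(v)$. These operators are $\kk[X]$-linear and compatible with $\varphi$. They commute with each other, because the products $Y_iY_j$ take values in rows $b\ge2$, where $\varphi$ is injective. So $F$ is an $R$-module, free over $\kk[X]$. Define $\psi\colon G\to N$ in the same way, with the two sets of variables exchanged.

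The map $\varphi$ is surjective in degree $(a,b)$ unless $b<0$ or $(a,b)=(0,1)$. If $N_{a,b}\ne0$ in such a degree, then $a\ge2$ or $a=0$, and $\psi$ is surjective there. By Lemma \ref{lem:glue}, the kernel $M$ of $\varphi-\psi$ is finitely generated and has depth at least $d$. Its Hilbert function is
\[ h_{a,b}=\dim F_{a,b}+\dim G_{a,b}-\dim N_{a,b}. \]
This vanishes unless $a,b\ge0$ and $a+b\ge2$, and
\[ h_{1,1}=d,\quad h_{2,1}=h_{1,2}=d^2,\quad h_{3,1}=h_{1,3}=d\binom{d+1}2,\quad h_{2,2}=\binom{d+2}3 . \]
Consequently
\[ \tfrac6d\,\Lambda_l(H_M)=8d^2-12ld+3l^2+12d-3l+4 . \]
Let $\alpha=2-2/\sqrt3$, which is a root of $8-12\alpha+3\alpha^2$. Take $l=\lceil\alpha d\rceil+2$ and write $l=\alpha d+\delta$ with $2\le\delta<3$. The right-hand side becomes
\[ (6+2\sqrt3-4\sqrt3\,\delta)\,d+3\delta^2-3\delta+4 . \]
This is convex in $\delta$, and for $d\ge3$ it is negative at $\delta=2$ and at $\delta=3$. Hence $\Lambda_l(\nu H_M)<0$, and Lemma \ref{lem:ineq} gives $\ddep(\nu H_M)\le l-1<\alpha d+2$.
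\end{proof}

\section{The case of \texorpdfstring{$\PP^1\times\PP^1$}{P1 x P1}}

In this section $m=n=2$ unless stated otherwise. We consider series of the form
\begin{equation}\label{eq:linear}
H=\sum_{p\in\ZZ}\Bigl(\frac ts\Bigr)^{p}\left(\frac{r_p}{(1-s)^2}+\frac{e_p}{(1-s)(1-t)}+\frac{c_p}{(1-t)^2}\right),
\end{equation}
where $r_p,e_p,c_p$ are integers, almost all zero. They are determined by $H$, because $(1-s)/(1-t)$ is transcendental over $\QQ(t/s)$.

Let $M$ be Cohen--Macaulay of dimension two, generated in total degree zero, with linear resolution. Then $H_M$ has the form \eqref{eq:linear}. Indeed, with $w=t/s$ its numerator is $A_0+A_1(1-s)+A_2(1-s)^2$, where $A_i\in\ZZ[w^{\pm1}]$. Since $\dim M=2$, Proposition \ref{prop:known} shows that the numerator lies in the ideal $(1-s,1-w)^2$. So $(1-w)^{2-i}$ divides $A_i$, and it remains to substitute $1-w=(1-t)-w(1-s)$. Conversely, a nonzero module of depth at least two with Hilbert series \eqref{eq:linear} is of this kind, as one sees by setting $s=t$.

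\begin{theorem}\label{thm:linear}
Let $H$ be as in \eqref{eq:linear}, and put $u_p=\sum_{q\le p}e_q$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some positive integer multiple of $H$ is the Hilbert series of a finitely generated module of depth at least two.
\item[(b)] All $r_p$ and $c_p$ are nonnegative, and for all $p<q$,
\begin{equation}\label{eq:slope}
u_p-u_q\ \le\ (q-p)\min\{r_p,\ r_q,\ c_{p+1},\ c_{q+1}\}.
\end{equation}
\end{enumerate}
\end{theorem}

The point is that $u$ may decrease, that is, some $e_p$ may be negative. Before the proof we draw the consequence announced in the introduction.

\begin{corollary}\label{cor:exact}
Let $m$, $n$ and $0\le d\le m+n$ be arbitrary. Every finitely generated module $M$ of depth at least $d$ satisfies $\ddep(H_M)\ge d$ if and only if $\kappa(m,n,d)\le1$.
\end{corollary}
\begin{proof}
If $\kappa\le1$, apply Theorem \ref{thm:half}. Let $\kappa\ge2$. The series
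\[ H=\frac{1+w}{(1-s)^2}+\frac{1-w+w^2}{(1-s)(1-t)}+\frac{w+w^2}{(1-t)^2},\qquad w=t/s, \]
satisfies (b), since $u_p>u_q$ with $p<q$ occurs only for $(p,q)=(0,1)$. So some $\nu H$ is the Hilbert series of a module of depth two in four variables. Write $d-2=i+j$ with $0\le i\le m-2$ and $0\le j\le n-2$. Adjoining variables gives an $R$-module of depth $d$ with Hilbert series $H'=\nu H(1-s)^{-i}(1-t)^{-j}$.

We have $H'(t,t)=5\nu(1-t)^{-d}$. In a Hilbert decomposition of $H'$ of depth at least $d$, every denominator would therefore have exactly $d$ factors, and every numerator would be a power of $w$. Such an expression is unique by the transcendence noted above. This contradicts the negative coefficient in $1-w+w^2$.
\end{proof}

We fix some notation for the proof of Theorem \ref{thm:linear}. Put $e=\sum_pe_p$, so that $u_p=0$ for $p\ll0$ and $u_p=e$ for $p\gg0$. The coefficient of $s^at^b$ in $H$ vanishes for $a+b\le-1$, and for $a+b\ge-1$ it equals
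\begin{equation}\label{eq:coeff}
\bigl(r_b(a+b+1)+u_b\bigr)+\bigl(c_{-a}(a+b+1)+e-u_{-a-1}\bigr)-e .
\end{equation}
Exchanging $s$ and $t$ replaces $r_p$ and $u_p$ by
\begin{equation}\label{eq:swap}
r'_p=c_{-p},\qquad u'_p=e-u_{-p-1}.
\end{equation}
The inequalities \eqref{eq:slope} involving $c$ are exactly those involving $r'$ for the sequence $u'$.

\subsection{Necessity}

Let $\kk$ be infinite, and let $M$ have depth at least two and Hilbert series \eqref{eq:linear}. As a $\ZZ$-graded module, $M$ is free and generated in degree zero over a polynomial ring in two linear forms. So $M$ vanishes in negative total degrees, and $H^2_\mm(M)$ vanishes in total degrees at least $-1$.

Let $\cM_b$ be the sheaf on $\PP^1$ associated with row $b$ of $M$. The spaces $D_{a,b}=H^0(\cM_b(a))$ form an $R$-module $D=D(M)$, and the functor $D$ is left exact. By \eqref{eq:coeff},
\begin{equation}\label{eq:chi}
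\chi(\cM_b(a))=r_b(a+b+1)+u_b .
\end{equation}

\begin{lemma}\label{lem:rows}
Let $y\in R_{0,1}$ be general.
\begin{enumerate}
\item If $a+b\ge-1$, then $H^1(\cM_b(a))=0$.
\item If $a+b\le-1$, then every power of $y$ is injective on $D_{a,b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M'$ be the quotient of $M$ by the rows above $b$. It is $\fy$-torsion, so $H^1(\cM_b(a))=H^2_\fx(M')_{a,b}=H^2_\mm(M')_{a,b}$. Since $\dim M\le2$, this is a quotient of $H^2_\mm(M)_{a,b}$. This proves (1).

Let $T$ be the kernel of $y^k$ on $M$. It is $\fy$-torsion because $y$ is general. It has depth at least two because $M$ does and $M/T$ embeds in a shift of $M$. Hence $H^q_\fx(T)=H^q_\mm(T)=0$ for $q\le1$, that is, $D(T)=T$. So the kernel of $y^k$ on $D$ is $T\subseteq M$, which vanishes in negative total degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}, (a) $\Rightarrow$ (b)]
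We may assume that $H=H_M$ with $M$ as above. Then $r_p$ is the rank of $\cM_p$, so it is nonnegative. Let $p<q$ and $a\in\{-1-p,\,-1-q\}$. By Lemma \ref{lem:rows},
\[ \chi(\cM_p(a))\le\dim D_{a,p}\le\dim D_{a,q}=\chi(\cM_q(a)). \]
By \eqref{eq:chi}, the two choices of $a$ give $u_p\le u_q+(q-p)r_q$ and $u_p-(q-p)r_p\le u_q$. The assertions about $c$ follow by symmetry.
\end{proof}

\subsection{Sufficiency}

We construct rows and columns separately and then glue them in general position. Let $\kk$ be algebraically closed. Let $\cA$ be the structure sheaf of $L$ distinct points of $\PP^1$ at which $X_1\ne0$. We trivialize all twists of $\cA$ by powers of $X_1$, and we put $A=H^0(\cA)$ and $\xi=X_2/X_1\in A$.

\begin{lemma}\label{lem:chain}
For a divisor $j$ of $L$ put $\cA_j=\cO(j-1)^{L/j}$, and put $\cA_\infty=\cA$. For $j\le j'$ there is a map $\cA_j\to\cA_{j'}$ which is bijective on global sections.
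\end{lemma}
\begin{proof}
For a subspace $S\subseteq A$, let $\cQ(S)$ be the cokernel of the injection
\[ S\otimes\cO(-1)\to A\otimes\cO,\qquad v\mapsto X_2v-X_1\xi v . \]
Then $H^0(\cQ(S))=A$ and $\cQ(A)\cong\cA$. An inclusion $S\subseteq S'$ induces a map $\cQ(S)\to\cQ(S')$ which is the identity on global sections.

Let $\dim S=L-L/j$. Then $\cQ(S)$ has the rank and degree of $\cA_j$, so it is isomorphic to $\cA_j$ if and only if $H^0(\cQ(S)(-j))=0$. This is an open condition on $S$. It is satisfied if we divide the points into groups of $j$ and let $S$ consist of the functions that are, on each group, polynomials in $\xi$ of degree at most $j-2$. A general complete flag in $A$ therefore provides all the required maps.
\end{proof}

Assume (b). Taking $p\ll0$ or $q\gg0$ in \eqref{eq:slope} shows that $0\le u_p\le e$. Choose $q_0<q_1$ such that $r_p=e_p=c_p=0$ unless $q_0<p<q_1$.

For $q\in\ZZ$ we define a function $f_q\colon\ZZ\to\QQ$. On $[q,\infty)$ it is the largest convex function bounded above by $u$, and
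\[ f_q(w)=u_q+(q-w)r_q\qquad\text{for } w\le q . \]
By \eqref{eq:slope}, this affine function is at most $u_w$ for $w\ge q$. So $f_q$ is convex on all of $\ZZ$. It is nonincreasing and eventually equal to $v_q:=\min_{w\ge q}u_w$. Thus
\[ f_q(w)=v_q+\sum_{\mu\ge q}\delta_q(\mu)\max\{\mu-w,0\}, \]
where $\delta_q(\mu)\ge0$, and $\delta_q(\mu)=0$ for $\mu>q_1$. We have $f_q=0$ for $q\le q_0$ and $f_q=e$ for $q\ge q_1$. After replacing $H$ by a multiple, we may assume that all $f_q$ are integer-valued. Let $L$ be a multiple of $(q_1-q_0)!$, and put
\[ \cF_q=\cA^{v_q}\oplus\bigoplus_\mu\cO(\mu)^{L\delta_q(\mu)},\qquad\text{so that}\quad h^0(\cF_q(-1-w))=Lf_q(w). \]

\begin{lemma}\label{lem:maps}
There are maps $\cF_q\to\cF_{q+1}$, equal to the identity of $\cA^e$ for $q\ge q_1$, with the following property. For every $p$, the induced map $H^0(\cF_p(-1-p))\to A^e$, followed by the projection to the first $u_p$ copies of $A$, is bijective.
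\end{lemma}
\begin{proof}
The possible sequences of maps form a finite-dimensional vector space. For each $p$ the requirement is an open condition, and it is trivial unless $q_0<p<q_1$. So it suffices to satisfy it for one fixed $p$ in this range.

For $q,\mu\ge p$ put
\[ \ell_q(\mu)=v_q+\sum_{\mu'>\mu}\delta_q(\mu')(\mu'-p)=f_q(\mu)+(\mu-p)\bigl(f_q(\mu)-f_q(\mu+1)\bigr). \]
This is nonincreasing in $\mu$. By \eqref{eq:slope} we have $\ell_q(p)=f_q(p)\ge u_p$. We claim that
\begin{equation}\label{eq:mono}
\ell_{q+1}(\mu)\ge\min\{u_p,\ \ell_q(\mu)\}.
\end{equation}
If $\mu\le q$, then $\ell_{q+1}(\mu)=f_{q+1}(p)\ge u_p$. For $\mu>q$ it suffices to show that $\Delta=f_{q+1}-f_q$ is nonnegative and nonincreasing on $[q+1,\infty)$. It is nonnegative by the maximality of $f_{q+1}$. If $u_q=v_q$, then $f_q$ is constant there and we are done. Otherwise let $w_0>q$ be least with $f_q(w_0)=u_{w_0}$. Then $\Delta(w_0)=0$, and $f_q$ is affine on $[q,w_0]$ by maximality. So $\Delta$ is convex on $[q+1,w_0]$, and hence nonincreasing there. The function equal to $f_q$ on $[q,w_0]$ and to $f_{q+1}$ on $[w_0,\infty)$ is convex and at most $u$. So $\Delta=0$ on $[w_0,\infty)$. This proves \eqref{eq:mono}.

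For $\theta=1,\dots,u_p$ and $q\ge p$, let $\mu_q(\theta)$ be the least $\mu\ge p$ with $\ell_q(\mu)<\theta$, or $\infty$ if there is none. Then $\mu_q(\theta)>p$, and \eqref{eq:mono} gives $\mu_q(\theta)\le\mu_{q+1}(\theta)$. For fixed $q$, the value $\infty$ is taken at most $v_q$ times, and a finite value $\mu$ is taken at most
\[ \ell_q(\mu-1)-\ell_q(\mu)=(\mu-p)\,\delta_q(\mu) \]
times. Therefore
\[ \cS_q:=\bigoplus_{\theta=1}^{u_p}\cA_{\mu_q(\theta)-p} \]
is a direct summand of $\cF_q(-1-p)$. The summand $\cS_p$ carries all $Lu_p$ independent sections of $\cF_p(-1-p)$. We may take $\cS_{q_1}$ to be the first $u_p$ copies of $\cA$. Lemma \ref{lem:chain} gives maps $\cS_q\to\cS_{q+1}$ that are bijective on global sections. For $p\le q<q_1$, extend them by zero on complementary summands. The resulting maps satisfy the requirement for $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}, (b) $\Rightarrow$ (a)]
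A finitely generated module over the algebraic closure of $\kk$ is defined over a finite extension. Restriction of scalars preserves its depth and multiplies its Hilbert series by an integer. So we may assume that $\kk$ is algebraically closed.

Take the sheaves $\cF_b$ and the maps of Lemma \ref{lem:maps}. Apply the same construction to the data \eqref{eq:swap} on the second projective line, using a common multiple of $H$ and a common $L$. This gives $\cB$, $B$, $\eta=Y_2/Y_1$ and sheaves $\cG_a$ with maps to $\cB^e$. Here we reverse the order of the $e$ summands. Thus $H^0(\cG_a(-1-a))$ projects bijectively to the \emph{last} $e-u_{-a-1}$ copies of $B$.

Put $V=(A\otimes B)^e$ and $N=V[X_1^{\pm1},Y_1^{\pm1}]$, where $X_2$ acts as $\xi X_1$ and $Y_2$ as $\eta Y_1$. Let
\[ F_{a,b}=H^0(\cF_b(a))\otimes B . \]
The variables $X_1,X_2$ act on $F$ in the usual way, $Y_1$ acts through the maps $\cF_b\to\cF_{b+1}$, and $Y_2$ acts as $\eta Y_1$. The maps $\cF_b\to\cA^e$ define an $R$-linear map $\varphi_0\colon F\to N$. Symmetrically, we get $G_{a,b}=A\otimes H^0(\cG_a(b))$ and $\psi\colon G\to N$.

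For $\tau\in\kk^*$, let $g_\tau$ be the automorphism of $N$ that multiplies the $\theta$-th summand of $V$ by $\tau^\theta$. Let $a+b=-1$, and write $V=V'\oplus V''$, where $V'$ consists of the first $u_b$ summands. Then $\varphi_0$ identifies $F_{a,b}$ with the graph of a map $V'\to V''$, and $\psi$ identifies $G_{a,b}$ with a complement of $V'$. As $\tau\to0$, the subspace $g_\tau\varphi_0(F_{a,b})$ tends to $V'$. So for all but finitely many $\tau$ it is a complement of $\psi(G_{a,b})$. Only finitely many $b$ impose a condition. We can therefore choose $\tau$ such that, with $\varphi=g_\tau\varphi_0$, the map $\varphi-\psi$ is bijective in total degree $-1$.

Let $M=\ker(\varphi-\psi)$. Since the rows of $F$ are modules of twisted global sections, $H^q_\fx(F)=0$ for $q\le1$. The same holds for $H^q_\fy(G)$, and $X_1$ is invertible on $N$. By Lemma \ref{lem:glue}(2), $H^0_\mm(M)=H^1_\mm(M)=0$. As $M$ vanishes in total degree $-1$ and has no $\mm$-torsion, it vanishes in all negative total degrees. In particular, $\ker\varphi$ is contained in the sum of finitely many of the finitely generated $\kk[X]$-modules $\bigoplus_{a\ge-b}F_{a,b}$. The analogous statement holds for $\ker\psi$, so $M$ is finitely generated by Lemma \ref{lem:glue}(1).

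Finally, $\varphi-\psi$ is surjective in all total degrees at least $-1$, because $X_1$ is invertible on $N$. In these degrees,
\[ \dim M_{a,b}=\dim F_{a,b}+\dim G_{a,b}-L^2e , \]
which is $L^2$ times \eqref{eq:coeff}. Hence $H_M=L^2H$.
\end{proof}

\subsection{Two examples}

For positive depth, the criterion of \cite[Theorem 5.3]{KMU} consists of homogeneous linear inequalities. The first example shows that there is no such criterion for depth two, and that the multiple in Theorem \ref{thm:linear} cannot be bounded.

\begin{example}\label{ex:multiple}
Let $e\ge2$. For $0\le p\le e$ put $r_p=c_{p+1}=1$ and $u_p=e-p$. Put $u_p=e$ for $p>e$, and let all other $r_p,c_p,u_p$ be zero. The corresponding series $H$ satisfies (b), and it is symmetric in $s$ and $t$ up to a shift. We claim that if $\nu H=H_M$ with $\dep M=2$, then $\nu\ge e$.

We may assume that $\kk$ is infinite, and we use the notation of Lemma \ref{lem:rows}. By \eqref{eq:chi}, all $D_{-1,b}$ with $b\ge0$ have dimension $\nu e$. So multiplication by $y$ identifies them. Also $D_{-1-e,e}=0$. Hence $D_{-1-e,b}=0$ for $b\le e$, and these $\cM_b$ are locally free. The sheaf $\cM_1(-1)$ is globally generated by Lemma \ref{lem:rows}(1). So $y\colon\cM_0\to\cM_1$ is a surjection of bundles of rank $\nu$, and thus an isomorphism.

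Complete $y$ to a basis $y,y'$ of $R_{0,1}$. The characteristic polynomial of the endomorphism $y^{-1}y'$ of $\cM_0$ has constant coefficients. It yields a nonzero form of degree $\nu$ in $Y_1,Y_2$ that kills $D_{-1,0}$, and hence all $D_{-1,b}$ with $b\ge0$. Since $\cM_b$ has finite length for $b>e$, this form kills the sheaf $\widetilde M$ on $\PP^1\times\PP^1$.

On the other hand, a nonzero form of degree $e-1$ in $X_1,X_2$ embeds $D_{-e,e}\ne0$ in $D_{-1,e}$, on which all powers of $y$ are injective. So no nonzero form of degree less than $e$ in $X_1,X_2$ kills $\widetilde M$. By symmetry, the same holds for forms in $Y_1,Y_2$. Thus $\nu\ge e$.
\end{example}

By \cite[Theorem 4.1]{KMU}, a module $M$ with $\pdim M\le p$ satisfies $H_MH_N/H_R\ge0$ coefficientwise for every $p$-th syzygy module $N$. The second example shows that these inequalities do not describe the cone of such Hilbert series. It is modelled on Ingleton's inequality \cite{I} for four subspaces of a vector space.

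\begin{example}\label{ex:ingleton}
The series
\[ H=\frac1{(1-s)^2}-1+\frac{t^2}{(1-t)^2} \]
is the Hilbert series of $(X_1,X_2)\kk[X]\oplus\kk[Y](0,-2)$. Let $N$ be a second syzygy module, and let $\beta_i$ be the Hilbert series of $\Tor_i^R(\kk,N)$. Both $X_1,X_2$ and $Y_1,Y_2$ are regular sequences on $N$. So $\Tor_i^R(\kk,N)$ is the Koszul homology of $Y_1,Y_2$ on $N/\fx N$, and
\[ \frac{H\,H_N}{H_R}=\bigl(H_{N/\fy N}-\beta_0\bigr)+\beta_1+\bigl(t^2H_{N/\fx N}-\beta_2\bigr)\ \ge\ 0 . \]
Nevertheless, $\hdep(\nu H)=1$ for all $\nu\ge1$. Indeed, $H(t,t)=2t/(1-t)^2$. So a module of depth two with series $\nu H$ would have a linear resolution with first syzygies in total degree two. This is impossible, because $t^2$ has a positive coefficient in
\[ (1-s)^2(1-t)^2H=2s-s^2-4st+t^2+2s^2t . \]
\end{example}

\end{document}
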